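\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{On the momentum and energy of large vortex loops in a compressible superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pitaevskii wrote the momentum of a quantized vortex loop as a term proportional to the area of the loop plus a volume integral containing the density perturbation. I calculate this integral for a smooth loop of any shape whose size $R$ is large compared to the healing length $\xi$, using the Gross--Pitaevskii equation with a general equation of state. The terms of order $\xi^2\ln^2(R/\xi)$ cancel for every shape. A term $\xi^2\ln(R/\xi)$, absent from the earlier estimate, survives, and its coefficient is an explicit double integral along the vortex line. I also find the non-logarithmic term, which contains one additional constant of the vortex core. For a circular ring all the hydrodynamic integrals are evaluated in closed form. This gives the corrections of relative order $\xi^2/R^2$ to the Roberts--Grant equations for the momentum, energy and velocity.
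\end{abstract}

\section{Introduction}

A vortex ring in a superfluid behaves as a quasiparticle, and its motion is determined by the dependence of its energy $\varepsilon$ on its momentum $p$. The definition of $p$ requires care, since the integral of the mass flux converges only conditionally. Jones and Roberts \cite{JR82} gave a convergent expression in terms of the order parameter $\Psi=\sqrt{\rho}\,e^{i\phi}$. Pitaevskii \cite{P14} obtained another one, in which the vortex line appears explicitly:
\begin{equation}
\mathbf{p}=\rho_\infty\frac{2\pi\hbar}{M}\,\mathbf{S}+\delta\mathbf{p}\;,\qquad
\delta\mathbf{p}=\frac{\hbar}{M}\int(\rho-\rho_\infty)\nabla\phi\,d^3x\;. \label{pit}
\end{equation}
Here $\mathbf{S}$ is the vector area enclosed by the line on which $\Psi=0$, $\rho_\infty$ is the unperturbed mass density, and $M$ is the mass of a boson or of a pair of fermions. For a ring of radius $R\gg\xi=\hbar/Mc$, where $c$ is the speed of sound, he estimated $\delta p\sim\rho_\infty\hbar\xi^2/M$. Neglecting $\delta p$, one recovers the momentum found by Roberts and Grant \cite{RG71}.

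The leading approximation in $\xi/R$ is well understood. The energy and velocity of a ring were obtained in \cite{RG71}, and the law of motion of a general line in \cite{PR91,BN15} (for recent mathematical work see \cite{DP26}). Less is known about the next order. For classical incompressible rings it goes back to Dyson \cite{D93,FM00}, and Moore \cite{M85} found how a compressible core changes the leading-order velocity. Compressibility is known to give a vortex a logarithmically large mass \cite{D94}, and the coupling of lines to sound is described by the effective theory of Ref.~\cite{HNP15}. The closest work to the present one is that of Toikka and Brand \cite{TB17}, who calculated a compressibility correction to the momentum of a straight vortex in a slab by cutting out a core of radius $\xi$. I do not know of a calculation of $\delta\mathbf{p}$ for a curved line from the Gross--Pitaevskii (GP) equation, or of the corresponding correction to $\varepsilon(p)$.

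I solve these two problems below. The momentum of an arbitrary loop is given by Eqs.~(\ref{main})--(\ref{K}), and the dispersion law of a ring by Eqs.~(\ref{Y}) and (\ref{disp}). In particular, for a ring in a dilute Bose gas,
\begin{equation}
p=\rho_\infty\frac{2\pi^2\hbar}{M}\left[R^2-\frac34\,\xi^2\ln\frac{R}{\xi}+O(\xi^2)\right]. \label{intro}
\end{equation}
Thus the area term does dominate, but the estimate of the remainder in \cite{P14} misses a logarithm.

I use the units $\hbar=M=c=\rho_\infty=1$, so that $\xi=1$, and start from
\begin{equation}
i\partial_t\Psi=-\tfrac12\nabla^2\Psi+g(|\Psi|^2)\Psi\;,\qquad
\varepsilon=\int\left[\tfrac12|\nabla\Psi|^2+W(\rho)\right]d^3x\;. \label{GP}
\end{equation}
The chemical potential $g(\rho)$ is a smooth increasing function with $g(1)=0$ and $g'(1)=1$, and $W=\int_1^\rho g\,d\rho$. The ordinary GP equation has $g=\rho-1$. The vortex line is assumed to be smooth and singly quantized. Its length, its radii of curvature and the distances between its different parts are characterized by one scale $R\gg1$. There is no incident sound.

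The method is that of matched asymptotic expansions, as in \cite{RG71}. The results are coefficients of an asymptotic series, and I do not prove mathematical bounds on its remainder. From now on, powers of logarithms are omitted inside the symbols $O(\ldots)$.

\section{A simple example: a straight vortex carried by the flow}

A straight vortex at rest has $\Psi=f(s)e^{i\theta}$, where $s,\theta$ are polar coordinates. The profile $f$ increases from 0 to 1 and satisfies
\begin{equation}
f''+\frac{f'}{s}-\frac{f}{s^2}=2g(f^2)f\;,\qquad f^2=1-\frac{1}{2s^2}+O(s^{-4})\;. \label{f}
\end{equation}
The energy per unit length inside a cylinder of large radius $s$ is $\pi z+O(s^{-2})$, where
\begin{equation}
z=\ln(s/a)\;.
\end{equation}
This defines the core radius $a$. For the ordinary GP equation $a=0.6833\,\xi/\sqrt2$, which is twice the cutoff length calculated in \cite{BN15}.

Multiplying Eq.~(\ref{f}) by $s^2f'$ and integrating, one gets $\int W d^2x=\pi/2$. The rest of the energy is kinetic, and therefore
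\begin{equation}
k(s)\equiv\int_0^s\left(sf'^2+\frac{f^2}{s}\right)ds=z-\frac12+\frac{1}{4s^2}+O(s^{-4})\;. \label{k}
\end{equation}
The energy (\ref{GP}) is a grand potential. For an arbitrary background density its value per unit length is $\pi\rho_\infty\ln(s/a)$, and minus its derivative with respect to the chemical potential is the excess mass:
\begin{equation}
N(s)=\int_0^s(f^2-1)\,2\pi s\,ds=-\pi(z+\nu)+O(s^{-2})\;,\qquad
\nu=-\frac{d\ln a}{d\ln\rho_\infty}\;. \label{N}
\end{equation}
If the chemical potential is proportional to $\rho^\gamma$, then $a\propto\xi$ and $\nu=\gamma/2$. For the Bose gas $\nu=1/2$.

Now let the fluid and the vortex move together with velocity $\mathbf{U}$. The cylinder then contributes $N\mathbf{U}$ per unit length to $\delta\mathbf{p}$. For a loop, $N\sim\ln R$, $U\sim R^{-1}\ln R$ and the length is of order $R$, so one might expect $\delta p\sim\ln^2R$. However, the curvature of the line gives terms of the same order. To find them we need the deformation of the core.

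\section{The core of a curved vortex}

Let $\mathbf{X}(\sigma)$ be the line $\Psi=0$, parametrized by its length. Its tangent $\boldsymbol{\tau}=\mathbf{X}'$ points along the vorticity, $\kappa$ is the curvature and $\mathbf{b}$ is the binormal, so that $\kappa\mathbf{b}=\mathbf{X}'\times\mathbf{X}''$. In a normal plane I measure $x=s\cos\theta$ along $\mathbf{b}$, and $y=s\sin\theta$ away from the center of curvature. The volume element is $(1+\kappa y)\,s\,ds\,d\theta\,d\sigma$.

Denote by $\mathbf{U}(\sigma)$ the vector whose normal part is the velocity of the line and whose tangential part is the velocity of the fluid along the core. In the frame moving with $\mathbf{U}$, the terms of Eq.~(\ref{GP}) containing derivatives with respect to $t$ and $\sigma$ are $O(R^{-2})$. To first order in $1/R$ the problem is therefore static, with the Laplacian $\partial_x^2+\partial_y^2+\kappa\partial_y$. The amplitude and the phase in this frame have the form
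\begin{equation}
\sqrt\rho=f+\kappa u(s)\sin\theta\;,\qquad \tilde\phi=\theta+\kappa h(s)\cos\theta\;, \label{inner}
\end{equation}
where, with $g$ and $g'$ taken at $\rho=f^2$,
\begin{equation}
\begin{split}
u''+\frac{u'}{s}-2\left(\frac1{s^2}+g+2f^2g'\right)u+\frac{2fh}{s^2}&=-f'\;,\\
\frac{(sf^2h')'}{s}-\frac{f^2h}{s^2}+\frac{2fu}{s^2}&=-\frac{f^2}{s}\;.
\end{split}\label{uh}
\end{equation}
A translation of the vortex gives the homogeneous solution $u=f'$, $h=1/s$. This suggests the substitution $u=f'A$, $h=B/s$, after which
\begin{equation}
\begin{split}
(sf'^2A')'-\frac{2ff'}{s^2}(A-B)&=-sf'^2\;,\\
\left(\frac{f^2B'}{s}\right)'+\frac{2ff'}{s^2}(A-B)&=-\frac{f^2}{s}\;.
\end{split}\label{AB}
\end{equation}
Since $\Psi$ is regular and vanishes at $s=0$, both $A$ and $B$ are $O(s^2)$ there. Adding the two equations gives the first integral
\begin{equation}
sf'^2A'+\frac{f^2B'}{s}=-k(s)\;. \label{first}
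\end{equation}

The conditions at $s=0$ leave one free parameter. It is fixed uniquely by excluding the solution which grows as $e^{2s}$. Indeed, in the homogeneous problem the first integral reduces the system to
\[
\left[\frac{sf^2f'^2}{f^2+s^2f'^2}\,(A-B)'\right]'=\frac{2ff'}{s^2}\,(A-B)\;.
\]
Both coefficients are positive. A nonzero solution vanishing at $s=0$ thus increases in modulus and contains the growing exponential.

Once this exponential is excluded, Eq.~(\ref{uh}) gives $u\approx h/2s^2$, that is $A\approx B$, at large $s$. The first term in Eq.~(\ref{first}) is then $O(s^{-4})$. Equations (\ref{f}) and (\ref{k}) give $B'=-s(z-\frac12)-z/2s+O(s^{-3})$, and hence
\begin{equation}
B=-\frac{s^2}{2}(z-1)-\frac{z^2}{4}+\alpha+O(s^{-2})\;. \label{B}
\end{equation}
This equation defines the number $\alpha$, which depends only on the equation of state. It measures the displacement of the zero of $\Psi$ relative to the surrounding flow.

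Let us calculate the contribution of a tube of radius $s$, $1\ll s\ll R$, to $\delta\mathbf{p}$. We insert Eq.~(\ref{inner}) and $\nabla\phi=\mathbf{U}+\nabla\tilde\phi$ into Eq.~(\ref{pit}). The term of zero order disappears on integration over $\theta$. The first order gives $N\mathbf{U}+\pi\kappa\mathbf{b}\,G$ per unit length, with
\begin{equation}
G=\int_0^s\left[(f^2-1)(B'-s)-2ff'A\right]ds=\frac{s^2}{2}+sf^2B'-(1+f^2)B\;.
\end{equation}
The last equality is verified by differentiation, using the second of Eqs.~(\ref{AB}). At large $s$ it gives $G=z^2/2-z/4-2\alpha$, so that
\begin{equation}
\delta\mathbf{p}_{\rm in}=-\pi(z+\nu)\oint\mathbf{U}\,d\sigma
+\pi\left(\frac{z^2}{2}-\frac z4-2\alpha\right)\oint\kappa\mathbf{b}\,d\sigma\;. \label{pin}
\end{equation}
The omitted terms are $O(s^{-2})+O(s/R)$.

\section{Vortex loops of arbitrary shape}

Outside the core, the leading approximation for the phase is the potential $\Phi$ of an incompressible flow with circulation $2\pi$:
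\begin{equation}
\mathbf{v}=\nabla\Phi=\frac12\oint\frac{\boldsymbol{\tau}\times(\mathbf{r}-\mathbf{X})}{|\mathbf{r}-\mathbf{X}|^3}\,d\sigma\;,\qquad
\partial_t\Phi=-\frac12\oint\frac{\mathbf{U}\cdot[\boldsymbol{\tau}\times(\mathbf{r}-\mathbf{X})]}{|\mathbf{r}-\mathbf{X}|^3}\,d\sigma\;. \label{BS}
\end{equation}
For two points of the line put $\mathbf{D}=\mathbf{X}(\sigma)-\mathbf{X}(\sigma_1)$ and $\boldsymbol{\tau}_1=\boldsymbol{\tau}(\sigma_1)$, and define
\begin{equation}
\mathbf{U}_d(\sigma)=\frac12\int_{|\sigma_1-\sigma|>d}\frac{\boldsymbol{\tau}_1\times\mathbf{D}}{D^3}\,d\sigma_1\;. \label{Ud}
\end{equation}
For small $d$ one has $\partial\mathbf{U}_d/\partial\ln d=-\kappa\mathbf{b}/2$. The remaining arc $|\sigma_1-\sigma|<d$ induces the velocity $(1-\kappa y/2)\nabla\theta+\frac12\kappa\mathbf{b}[\ln(2d/s)-1]$ at $s\ll d$. Consequently, near the line,
\begin{equation}
\mathbf{v}=\left(1-\frac{\kappa y}{2}\right)\nabla\theta+\mathbf{U}_{ea/2}-\frac{z}{2}\,\kappa\mathbf{b}+O(s/R^2)\;. \label{vnear}
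\end{equation}
The velocity $\mathbf{U}+\nabla\tilde\phi$ obtained from the first term of Eq.~(\ref{B}) has the same form. The two expansions match if
\begin{equation}
\mathbf{U}=\mathbf{U}_{ea/2}\;, \label{U}
\end{equation}
which is the known Biot--Savart law with a cutoff \cite{RG71,PR91,BN15}.

In the outer region the Bernoulli equation gives $\rho-1=-(\partial_t\Phi+v^2/2)$. Near the line, the corrections to the resulting flux $(\rho-1)\mathbf{v}$ consist of an axially symmetric azimuthal part, whose integral vanishes, and of terms $O(R^{-1}s^{-4})$. Their integral outside the tube is $O(s^{-2})$. The sound emitted by an unsteady loop is also negligible. Its source has a strength $O(R^{-1})$ and a frequency $O(R^{-2})$, so it carries away a momentum $O(R^{-4})$ in one period.

If we join the two regions at $s\sim R^{1/3}$, all the omitted terms vanish as a power of $1/R$. We obtain
\begin{equation}
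\begin{split}
\delta\mathbf{p}=\lim_{s\to0}\Bigg\{&-\int_{{\rm out}(s)}\left(\partial_t\Phi+\frac{v^2}{2}\right)\mathbf{v}\,d^3x-\pi(z+\nu)\oint\mathbf{U}\,d\sigma\\
&+\pi\left(\frac{z^2}{2}-\frac z4-2\alpha\right)\oint\kappa\mathbf{b}\,d\sigma\Bigg\}\;,
\end{split}\label{main}
\end{equation}
where ${\rm out}(s)$ is the exterior of the tube of radius $s$.

It remains to justify the limit written here. The expression in braces is defined for all small $s$, and we have to show that it does not depend on $s$ when $s\ll R$. Near the line $\partial_t\Phi=-\mathbf{U}\cdot\nabla\theta+O(R^{-2})$, and Eq.~(\ref{vnear}) gives
\[
\partial_t\Phi+\frac{v^2}{2}=\frac{1+\kappa y(z-1)}{2s^2}+O(R^{-2})\;.
\]
Multiplying by $(1+\kappa y)\mathbf{v}$ and averaging over $\theta$, we get $[\mathbf{U}-(z-\frac14)\kappa\mathbf{b}]/2s^2$. The derivative of the first term in braces with respect to $\ln s$ is therefore $\pi\oint[\mathbf{U}-(z-\frac14)\kappa\mathbf{b}]\,d\sigma+O(s/R)$. The line integral is cancelled exactly by the derivative of the other two terms, as required.

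The unknown order parameter has disappeared from Eq.~(\ref{main}). With Eqs.~(\ref{BS}) and (\ref{U}), the momentum is expressed through the position of the line and the constants $a$, $\nu$ and $\alpha$.

The dependence on the size can be separated explicitly. The right-hand side of Eq.~(\ref{main}) does not change if the loop and $a$ are dilated together, so it is enough to differentiate it with respect to $-\ln a$ at fixed $\nu$ and $\alpha$. The derivatives of $z$ and $\mathbf{U}$ are $1$ and $\kappa\mathbf{b}/2$. Since $\mathbf{U}-z\kappa\mathbf{b}/2=\mathbf{U}_{es/2}$, the result is
\[
\mathbf{K}=\lim_{s\to0}\left\{\frac12\mathbf{J}(s)-\pi\oint\mathbf{U}_{es/2}\,d\sigma-\pi\left(\frac\nu2+\frac14\right)\oint\kappa\mathbf{b}\,d\sigma\right\}.
\]
Here $\mathbf{J}(s)$ is the integral $-\int_{{\rm out}(s)}\mathbf{v}\,\partial_t\Phi\,d^3x$ with $\mathbf{U}$ replaced by $\kappa\mathbf{b}$. The vector $\mathbf{K}$ does not contain $a$. Thus the squared logarithm cancels for every shape, and
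\begin{equation}
\delta\mathbf{p}=\mathbf{K}\ln\frac Ra+\mathbf{K}_0\;, \label{log}
\end{equation}
where $\mathbf{K}_0$ is the expression (\ref{main}) continued linearly in $\ln a$ to $a=R$. Neither $\mathbf{K}$ nor $\mathbf{K}_0$ depends on the size of the loop.

To calculate $\mathbf{J}$, I use $\kappa\mathbf{b}\times\boldsymbol{\tau}=\mathbf{X}''$ and the identity
\[
\int\partial_i\frac{1}{|\mathbf{r}-\mathbf{X}(\sigma)|}\;\partial_j\frac{1}{|\mathbf{r}-\mathbf{X}(\sigma_1)|}\,d^3x=\frac{2\pi}{D}\left(\delta_{ij}-\frac{D_iD_j}{D^2}\right).
\]
Excluding the tube changes this kernel by $O(s/D^2)$ when $D\gg s$. As $s\to0$, the change matters only at $D\sim s$, where the line can be regarded as straight. By axial symmetry it adds to $\mathbf{J}$ a multiple of $\oint\kappa\mathbf{b}\,d\sigma$. It is therefore equivalent to a cutoff $Cs$, with the same number $C$ for all loops:
\[
\mathbf{J}(s)=-\frac\pi2\iint_{|\sigma-\sigma_1|>Cs}\left[\frac{\mathbf{X}''}{D}-\frac{(\mathbf{D}\cdot\mathbf{X}'')\mathbf{D}}{D^3}\right]\times\boldsymbol{\tau}_1\,d\sigma\,d\sigma_1\;.
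\]
For a circle this double integral equals $2\pi^2[\ln(4R/Cs)-1]$. The volume integral equals $I_2/R=2\pi^2[\ln(8R/s)-3/2]$, as shown in Eq.~(\ref{I2}) below. Hence $C=\sqrt e/2$.

Increasing the cutoff from $\sqrt e\,s/2$ to $es/2$ reduces $\mathbf{J}/2$ by $(\pi/4)\oint\kappa\mathbf{b}\,d\sigma$, which absorbs the term $1/4$ in $\mathbf{K}$. The two double integrals can then be combined:
\begin{equation}
\begin{split}
\mathbf{K}={}&-\frac\pi4\oint\!\!\oint\left[\frac{\mathbf{X}''}{D}-\frac{(2+\mathbf{D}\cdot\mathbf{X}'')\,\mathbf{D}}{D^3}\right]\times\boldsymbol{\tau}_1\,d\sigma\,d\sigma_1\\
&-\frac{\pi\nu}{2}\oint\mathbf{X}'\times\mathbf{X}''\,d\sigma\;,
\end{split}\label{K}
\end{equation}
where $\mathbf{X}''$ is taken at the point $\sigma$. No cutoff is needed any longer, because the singular parts $\mp\kappa\mathbf{b}/D$ of the two terms cancel.

\section{Momentum of a circular ring}

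Let a ring of radius $R$ move along the $x$ axis, and let $r=R+y$ be the distance from this axis. Put
\[
\Lambda=\ln\frac{8R}{a}\;,\qquad \ell=\ln\frac{8R}{s}=\Lambda-z\;.
\]
Equation (\ref{U}) gives the velocity $V=(\Lambda-1)/2R$, and $\partial_t\Phi=-Vv_x$. Near the line $\Phi=\theta+x\ell/2R+\ldots$ For the momentum, and later for the energy, we need three integrals over ${\rm out}(s)$ at $s\ll R$:
\[
I_2=\int v_x^2\,d^3x\;,\qquad I_3=\int v^2v_x\,d^3x\;,\qquad I_4=\int v^4\,d^3x\;.
\]

The first follows from the classical result $\int v^2d^3x=4\pi^2R(\ell-2)$. The vector $v_x\mathbf{v}-\frac12v^2\hat{\mathbf{x}}$ has zero divergence. Applying the Gauss theorem to its product with $x$, one finds $\int(v_x^2-v^2/2)\,d^3x=\pi^2R$ from the surface of the tube. Hence
\begin{equation}
I_2=2\pi^2R\left(\ell-\tfrac32\right). \label{I2}
\end{equation}

For the other two, I temporarily measure lengths in units of $R$ and introduce toroidal coordinates:
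\[
r=\frac1w\;,\qquad x=\frac{\sinh\eta\,\sin\omega}{w}\;,\qquad w=\cosh\eta-\sinh\eta\,\cos\omega\;.
\]
Then $\chi\equiv\cosh\eta=1+s^2/2r$ and $d^3x=2\pi w^{-3}d\chi\,d\omega$. The stream function of the ring is $\sqrt r\,Q$, where $Q=Q_{1/2}(\chi)$ is a Legendre function. It gives
\[
v_x=w^{3/2}\left(\frac Q2-Q_\eta\frac{w_\eta}{w}\right),\qquad
v^2=w^3\left(Q_\eta^2+\frac{Q^2}{4}-QQ_\eta\frac{w_\eta}{w}\right),
\]
where the subscript $\eta$ denotes a derivative. The averages over $\omega$ in $I_4$ are elementary. Those in $I_3$ follow from Laplace's integral for $P=P_{3/2}(\chi)$ and the Legendre equation:
\[
\langle w^{3/2}\rangle=P\;,\qquad\langle w^{1/2}w_\eta\rangle=\tfrac23P_\eta\;,\qquad
\langle w^{-1/2}w_\eta^2\rangle=3P-\tfrac43P_\eta\coth\eta\;.
\]
Let a prime now denote $d/d\chi$, and put $\Delta=\chi^2-1$ and $q=\Delta Q'$. Then $I_n=4\pi^2\int j_n\,d\chi$, with
\begin{align*}
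j_3={}&P\left(\frac{Q^3}{8}+\frac{7Qq^2}{2\Delta}\right)-P'\left(\frac{Q^2q}{2}+\frac{4\chi Qq^2+2q^3}{3\Delta}\right),\\
j_4={}&\frac{\chi(2+5\Delta)}{32}Q^4-\frac{4+5\Delta}{4}Q^3q+\chi\left(\frac{15}{4}+\frac1\Delta\right)Q^2q^2\\
&-\left(5+\frac4\Delta\right)Qq^3+\frac{\chi(2+5\Delta)}{2\Delta^2}q^4\;.
\end{align*}
Both expressions turn out to be total derivatives, $j_n=Z_n'$, where
\begin{align*}
Z_3={}&P\left[\tfrac98\chi\Delta Q^3+\left(\tfrac12-\tfrac34\Delta\right)Q^2q-\tfrac52\chi Qq^2-q^3\right]\\
&+P'\left[-\Delta\left(\tfrac23+\tfrac34\Delta\right)Q^3+\tfrac12\chi\Delta Q^2q+\tfrac13(2+5\Delta)Qq^2+\tfrac23\chi q^3\right],\\
Z_4={}&-\tfrac{3}{64}\Delta(2+\Delta)Q^4+\tfrac1{24}\chi(8+11\Delta)Q^3q-\tfrac18(10+13\Delta)Q^2q^2\\
&+\tfrac52\chi Qq^3-\left(\tfrac{17}{12}+\tfrac{1}{2\Delta}\right)q^4\;.
\end{align*}
This is checked by differentiation, using only $Q'=q/\Delta$, $q'=\frac34Q$ and $(\Delta P')'=\frac{15}{4}P$.

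At infinity $Q\propto\chi^{-3/2}$ and $q\approx-\frac32\chi Q$, so both $Z_n$ vanish there. (The leading terms cancel in each bracket of $Z_3$.) At the lower limit $\chi=1+s^2/2$ we have $P\to1$, $P'\to15/8$ and
\[
Q\to Q_0=\ell-2\;,\qquad q=-1+\tfrac38s^2\left(Q_0+\tfrac12\right)+\ldots
\]
Therefore
\begin{align*}
-Z_3&=\frac{Q_0^2}{2}+\frac{5Q_0}{4}+\frac14=\frac{\ell^2}{2}-\frac{3\ell}{4}-\frac14\;,\\
-Z_4&=\frac1{2s^2}+\frac{Q_0^3}{3}+\frac{5Q_0^2}{4}+\frac{7Q_0}{4}+\frac{11}{12}
=\frac1{2s^2}+\frac{\ell^3}{3}-\frac{3\ell^2}{4}+\frac{3\ell}{4}-\frac14\;.
\end{align*}

The surface $\chi=1+s^2/2$ is not exactly our tube. Its distance $s_1(\theta)$ from the line satisfies $s_1^{-2}=s^{-2}-s^{-1}\sin\theta+\frac12\sin^2\theta+\ldots$ In the layer between the two surfaces, Eq.~(\ref{vnear}) gives $rv^2v_x\approx-s^{-3}\sin\theta$ and $rv^4\approx s^{-4}[1+(1-2\ell)y]$. Integration from $s$ to $s_1$ adds $-\frac14$ to $I_3/4\pi^2$, and $-\frac18+\frac14(1-2\ell)$ to $I_4/4\pi^2$. Restoring $R$, we have
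\begin{align}
I_3&=4\pi^2\left(\frac{\ell^2}{2}-\frac{3\ell}{4}-\frac12\right), \label{I3}\\
I_4&=\frac{4\pi^2}{R}\left(\frac{R^2}{2s^2}+\frac{\ell^3}{3}-\frac{3\ell^2}{4}+\frac\ell4-\frac18\right). \label{I4}
\end{align}

The first term of Eq.~(\ref{main}) is $VI_2-I_3/2$, and the two line integrals are $2\pi RV$ and $2\pi$. The variable $z$ drops out of the sum, and
\begin{equation}
p=2\pi^2R^2-\pi^2(1+\nu)(\Lambda-1)+\pi^2\left(\tfrac32-4\alpha\right). \label{pring}
\end{equation}
For $\nu=1/2$ this gives Eq.~(\ref{intro}). The coefficient of the logarithm agrees with Eq.~(\ref{K}): on the unit circle the integrand of the double integral is $\hat{\mathbf{x}}D/4$, so that $K_x=-\pi^2-\pi^2\nu$.

\section{Energy and velocity of the ring}

To obtain the dispersion law we need the energy with the same relative accuracy. It is convenient to calculate
\[
F=\varepsilon-V\delta p=\int\left[\tfrac12(\nabla\sqrt\rho)^2+\tfrac12\rho(\nabla\phi)^2+W-V(\rho-1)\partial_x\phi\right]d^3x\;,
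\]
because the second-order deformation of the core does not enter this combination. I again divide space by a tube of radius $s$. Terms containing nonzero powers of $s$ cancel between the two regions, since $F$ does not depend on $s$. I omit them in $F_{\rm in}$ and $F_{\rm out}$ and keep all terms of orders $R$ and $1/R$ which depend on $s$ only logarithmically.

Inside the tube $\phi=Vx+\tilde\phi$, and the integrand is identically equal to
\begin{equation}
\left[\tfrac12(\nabla\sqrt\rho)^2+\tfrac12\rho(\nabla\tilde\phi)^2+W\right]-\tfrac12V^2(\rho-1)+V\partial_x\tilde\phi+\tfrac12V^2\;. \label{Fdens}
\end{equation}
Terms of first order in $\kappa=1/R$ vanish on integration over $\theta$. The second-order corrections to the fields enter only through the first variation of the square bracket around the straight vortex. For the phase this variation is a derivative with respect to $\theta$. For the amplitude, Eq.~(\ref{f}) reduces it to a surface term containing $sf'=O(s^{-2})$. Neither contributes.

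It is thus sufficient to substitute Eq.~(\ref{inner}). We integrate the terms arising from the factor $1+\kappa y$ by parts, using Eq.~(\ref{f}). The square bracket then gives $\pi z+\frac\pi2\kappa^2H(s)$ per unit length, where
\[
\begin{split}
H=\int_0^s\Big[&u'^2+2\left(s^{-2}+g+2f^2g'\right)u^2-\frac{4fuh}{s^2}\\
&+f^2\Big(h'^2+\frac{h^2}{s^2}\Big)-2f'u-\frac{2f^2h}{s}\Big]s\,ds\;.
\end{split}
\]
Equations (\ref{uh}) are the Euler equations of this functional, and on their solution
\[
H=s(uu'+f^2hh')-\int_0^s(sf'u+f^2h)\,ds\;.
\]
At large $s$ the terms with $u$ tend to a constant. Substituting $h=B/s$ from Eq.~(\ref{B}) into the others, we find
\begin{equation}
H=\frac{s^2}{4}\left(z^2-\frac32\right)+\frac{z^3}{12}+\frac{z^2}{8}+\left(\frac18-\alpha\right)z+\beta+O(s^{-2})\;. \label{H}
\end{equation}
This defines a second number $\beta$, which plays the role of the bending rigidity of the core and depends only on the equation of state.

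The second term of Eq.~(\ref{Fdens}) gives $-V^2N/2$ per unit length. The third gives $\pi\kappa V(B-s^2/2)$, and the last is proportional to $s^2$. With the notation $\lambda=2RV=\Lambda-1$,
\begin{equation}
\begin{split}
F_{\rm in}=2\pi^2Rz+\frac{\pi^2}{R}\Big[&\frac{\lambda^2}{4}(z+\nu)+\lambda\Big(\alpha-\frac{z^2}{4}\Big)\\
&+\frac{z^3}{12}+\frac{z^2}{8}+\Big(\frac18-\alpha\Big)z+\beta\Big]\;.
\end{split}\label{Fin}
\end{equation}

Outside the tube write $\phi=\Phi+\phi_1$. Since $\rho-1\approx Vv_x-v^2/2$ and $W\approx(\rho-1)^2/2$, the integrand is
\[
\tfrac12v^2+\mathbf{v}\cdot\nabla\phi_1-\tfrac12\left(Vv_x-\tfrac12v^2\right)^2\;.
\]
The neglected terms give $O(Rs^{-4})$, $O(R^{-1}s^{-2})$ and $O(R^{-3})$ after integration, so they do not affect the coefficients we keep. The term $\mathbf{v}\cdot\nabla\phi_1$ reduces to the integral of $-\phi_1\partial_s\Phi$ over the surface of the tube. There $\partial_s\Phi=\frac12\kappa(\ell-1)\cos\theta$ and, by Eq.~(\ref{B}), $\phi_1=\kappa(\alpha-z^2/4)s^{-1}\cos\theta$. Therefore
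\begin{equation}
F_{\rm out}=2\pi^2R(\ell-2)-\frac{\pi^2}{R}(\ell-1)\Big(\alpha-\frac{z^2}{4}\Big)-\frac{V^2I_2}{2}+\frac{VI_3}{2}-\frac{I_4}{8}\;. \label{Fout}
\end{equation}

Adding Eqs.~(\ref{Fin}) and (\ref{Fout}), and using $\lambda=\ell+z-1$, we see that $\alpha$ cancels. We get $F=2\pi^2R(\Lambda-2)+\pi^2Y/R$, where
\[
\begin{split}
Y={}&\frac{\lambda^2}{4}\Big(z+\nu-\ell+\frac32\Big)+\lambda\Big(\frac{\ell^2}{2}-\frac{3\ell}{4}-\frac12\Big)
-\frac{z^3}{6}+\frac{z^2}{8}+\frac z8\\
&-\frac{\ell^3}{6}+\frac{3\ell^2}{8}-\frac\ell8+\frac1{16}+\beta\;.
\end{split}
\]
On substituting $\ell=\Lambda-z$, all powers of $z$ cancel as well. This is a useful check, since the inner and the outer polynomials were calculated independently. What remains is
\begin{equation}
Y(\Lambda)=\frac{\Lambda^3}{12}+\frac\nu4(\Lambda-1)^2-\frac{7\Lambda}{8}+\frac{15}{16}+\beta\;. \label{Y}
\end{equation}

The energy $\varepsilon=F+V\delta p$ is now known as a function of the radius. To express it through the momentum, put
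\[
R_p=\sqrt{p/2\pi^2}\approx R+\frac{\delta p}{4\pi^2R}\;,\qquad\Lambda_p=\ln\frac{8R_p}{a}\;.
\]
The derivative of $2\pi^2R(\Lambda-2)$ with respect to $R$ is $4\pi^2RV$. Replacing $R$ by $R_p$ therefore absorbs the term $V\delta p$, and
\begin{equation}
\begin{split}
\varepsilon(p)&=2\pi^2R_p(\Lambda_p-2)+\frac{\pi^2\xi^2}{R_p}\,Y(\Lambda_p)\;,\\
V=\frac{d\varepsilon}{dp}&=\frac{\Lambda_p-1}{2R_p}+\frac{\xi^2}{4R_p^3}\left[Y'(\Lambda_p)-Y(\Lambda_p)\right].
\end{split}\label{disp}
\end{equation}
Here I have restored $\xi$. In ordinary units $\varepsilon$, $p$ and $V$ carry the further factors $\rho_\infty\hbar^2/M^2$, $\rho_\infty\hbar/M$ and $\hbar/M$. The first terms in Eq.~(\ref{disp}) are those of Roberts and Grant.

The value of $\delta p$ was not used in deriving Eq.~(\ref{disp}), and this allows a separate check of Eq.~(\ref{pring}). Stationarity of $\varepsilon-Vp$ under dilations gives the exact relation $pV-\varepsilon/2=\int W d^3x$ \cite{JR82}. By Eq.~(\ref{disp}), with $\xi=1$, its left-hand side is $\pi^2R_p+(\pi^2/R)(Y'/2-Y)$.

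On the right-hand side, the outer region gives $V^2I_2/2-VI_3/2+I_4/8$. In the core, the axially symmetric part of the solution depends on $\Lambda$ only through the shift $V^2/2$ of the chemical potential in the moving frame. This shift changes $\int Wd^2x$ by $\frac12V^2(\pi/2+N)$. Collecting the terms which contain $\Lambda$, we get
\[
\int W d^3x=\pi^2R+\frac{\pi^2}{R}\left[-\frac{\Lambda^3}{12}+\frac{1-2\nu}{8}(\Lambda-1)^2+\frac{7\Lambda}{8}+{\rm const}\right].
\]
The terms $\Lambda^3$ and $\Lambda^2$ agree on the two sides. The linear terms agree if $4R(R_p-R)=-(1+\nu)\Lambda+{\rm const}$, which reproduces the logarithm in Eq.~(\ref{pring}).

Equation (\ref{disp}) can also be compared with published numerical solutions without adjusting any parameter, because $\beta$ drops out of the combination
\begin{equation}
\varepsilon+2pV=2\pi^2R_p(2\Lambda_p-3)+\frac{\pi^2\xi^2}{8R_p}\left[2\Lambda_p^2+4\nu(\Lambda_p-1)-7\right]. \label{sum}
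\end{equation}
The first three columns below are the values of Jones and Roberts \cite{JR82} (the last row is also quoted in \cite{B04}). In their units $\xi^2=2$ and $a=0.6833$. The other columns follow by substitution.
\begin{center}
\begin{tabular}{ccc|ccc}
$V$ & $\varepsilon$ & $p$ & $\varepsilon+2pV$ & first term of (\ref{sum}) & Eq.~(\ref{sum})\\ \hline
0.4 & 129.0 & 233 & 315 & 298 & 316\\
0.5 & 80.7 & 123.5 & 204 & 185 & 206\\
0.6 & 56.4 & 78.9 & 151 & 130 & 152
\end{tabular}
\end{center}
The new term reduces the discrepancy from 6--14\% to less than 1\%. These rings are small, and such close agreement is more than an expansion in $\xi/R$ guarantees.

To summarize, the second term of Pitaevskii's equation has been calculated for a large loop of arbitrary shape in a uniform fluid, up to terms which vanish as the loop grows. It is linear in $\ln(R/\xi)$, with the coefficient (\ref{K}). For a ring, the energy and the velocity have been found with the same relative accuracy. All logarithmic terms in Eqs.~(\ref{log}), (\ref{pring}) and (\ref{disp}) are fixed by the energy of a straight vortex and its dependence on the density. The constant terms contain the two numbers $\alpha$ and $\beta$. They are determined by the single linear problem (\ref{uh}) through Eqs.~(\ref{B}) and (\ref{H}), and I have not evaluated them numerically.

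\end{document}
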